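\documentclass[pra,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tc}{T_\mathrm{c}}
\newcommand{\nc}{n_\mathrm{c}}

\begin{document}

\title{Shift of the Bose-Einstein Condensation Temperature by the Dynamic
Modes in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonzero frequency modes of a dilute Bose gas leave its condensation
temperature unchanged at first order in the coupling. Their second-order
contribution, so far known in three dimensions only, is calculated for
arbitrary dimension $d$ and spectrum $|\mathbf{k}|^\sigma$. For
$d/\sigma\geq5/3$, where the static theory no longer fixes the leading shift,
that shift is obtained with its exact coefficient. It changes sign between
$d/\sigma=5/3$ and $2$. For the quadratic spectrum the coefficient is reduced
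to an absolutely convergent series over winding numbers, with a zero at
$d\approx3.76$. In four dimensions the relative shift is
$\frac12\pi^2na^4[\ln(na^4)+\mathrm{const}]$, and the constant is determined.
The sign reversal also occurs in one, two, and three dimensions for bosons
with long-range hopping, for which the dipolar case is worked out.
\end{abstract}

\maketitle

\section{Introduction}

The condensation temperature $\Tc$ of a dilute three-dimensional Bose gas is
by now well understood. Its shift $\Delta\Tc=\Tc-T_0$ from the ideal gas value
is linear in the scattering length $a$ and is produced by the static,
zero-frequency mode of the field \cite{Baym}. Simulations of the static theory
give $\Delta\Tc/T_0\approx1.3\,an^{1/3}$ at density $n$ \cite{MC}. The dynamic
modes could have contributed at the same order. Schakel \cite{Schakel},
following an observation by Arnold, showed with zeta function regularization
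that their one-loop and two-loop contributions cancel for all $2<d<4$.

Beyond this cancellation, two lines of work are relevant. In $d=3$, the next
term contains a logarithm \cite{Holzmann} and was calculated in full by Arnold,
Moore, and Tom\'a\v{s}ik \cite{AMT}. In general $d$, scaling gives a static
shift proportional to $g^{(d-2)/(4-d)}$, with $g$ the coupling constant
\cite{BBZ,HLK}. Hasselmann, Ledowski, and Kopietz \cite{HLK} pointed out that
this is the leading term only for $d<10/3$. They found shifts of order
$g^2\ln g$ at $d=10/3$ and $g^2$ above, where the static theory depends on its
cutoff and cannot supply the coefficient. To our knowledge, neither the size
nor the sign of the shift has been determined in that regime.

We do so here by calculating the first nonvanishing contribution of the
dynamic modes in arbitrary dimension. A general power-law spectrum is allowed
for. This makes the results applicable in $d\leq3$, where long-range hopping
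takes over the role of a high dimension.

\subsection{Finite Temperature}

We set $\hbar=k_\mathrm{B}=1$ and consider bosons with spectrum
$\epsilon(k)\propto|\mathbf{k}|^\sigma$, $0<\sigma\leq2$, and a repulsive
interaction $g|\phi|^4$. Here $U=2g$ is the two-body $T$ matrix at zero
energy. The relevant parameters are
\begin{equation}
\nu=\frac{d}{\sigma}>1,\qquad
\frac{1}{\lambda^d}=\int\frac{\dd^dk}{(2\pi)^d}\,\ee^{-\beta\epsilon(k)},\qquad
\delta=\frac{\beta g}{\lambda^d}.
\end{equation}
For $\epsilon=k^2/2m$, $\lambda$ is the usual thermal wavelength, and
$U=(d-2)\Omega_da^{d-2}/m$ defines the scattering length, with
$\Omega_d=2\pi^{d/2}/\Gamma(d/2)$. In particular, $\delta=a/\lambda$ in $d=3$
and $\delta=\pi a^2/\lambda^2$ in $d=4$. Noninteger $d$ is defined through the
radial integrals. The ideal gas condenses at $n\lambda^d=\zeta(\nu)$, so a
small change $\Delta\nc$ of the critical density amounts to
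\begin{equation}
\label{convert}
\frac{\Delta\Tc}{T_0}=-\frac{\lambda^d\,\Delta\nc}{\nu\,\zeta(\nu)}.
\end{equation}

Intermediate steps are written in units $\beta=\lambda=1$. The heat kernel of
$\epsilon$ is denoted by $p_t(\mathbf{x})$. It satisfies $p_t(0)=t^{-\nu}$, and
for $\sigma=2$, where $m=2\pi$ in these units, it equals
$t^{-\nu}\ee^{-\pi x^2/t}$. At fugacity $z=\ee^{-\alpha}$, the propagator is a
sum over windings around the imaginary time axis,
\begin{equation}
\label{G}
G(\mathbf{x},\tau)=\sum_{w=0}^\infty z^{w+\tau}p_{w+\tau}(\mathbf{x}),
\qquad 0<\tau\leq1.
\end{equation}
A line running in the opposite direction gives $G(\mathbf{x},\bar\tau)$, with
$\bar\tau=1-\tau$. The average of $G$ over $\tau$ is the propagator of the
static mode.

\subsection{Outline}

Section~\ref{sec:int} deals with a single three-loop integral $D$. Its poles
are determined for all $\sigma$, and for $\sigma=2$ it is reduced to a series.
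In Sec.~\ref{sec:eff}, $D\delta^2$ is shown to be the second-order
contribution of the dynamic modes to the critical density. The shift in $\Tc$
then follows below four dimensions (Sec.~\ref{sec:sign}), in four dimensions
(Sec.~\ref{sec:four}), above four dimensions (Sec.~\ref{sec:above}), and for
long-range hopping (Sec.~\ref{sec:lr}). Table~\ref{tab} collects the results
for the quadratic spectrum. Their status is discussed in Sec.~\ref{sec:disc}.

\begin{table}[h]
\caption{\label{tab}Leading shift for $\sigma=2$. The first line is the known
static law \cite{BBZ,HLK}.}
\begin{ruledtabular}
\begin{tabular}{lll}
Dimension & $\Delta\Tc/T_0$ & Equation\\ \hline
$2<d<10/3$ & $\propto\delta^{(d-2)/(4-d)}$ & (\ref{main})\\
$d=10/3$ & $\frac{324}{5}\,\Gamma^3(\frac23)\,\delta^2\ln(1/\delta)/\zeta(\frac53)$ & (\ref{log})\\
$10/3<d<4$ & $-2D\delta^2/[d\,\zeta(d/2)]$ & (\ref{series}), (\ref{lead})\\
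$d=4$, hard spheres & $\frac12\pi^2na^4\,[\ln(na^4)+9.7]$ & (\ref{hs4})\\
$d>4$, hard spheres & $-(d-2)^2\,\Omega_d\,na^d/[d(d-4)]$ & (\ref{hsd})
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Bosonic Integrals}
\label{sec:int}

\subsection{Three-Loop Density}

Unless stated otherwise, $1<\nu<2$ in this section. Once Hartree insertions
are absorbed in the fugacity, the pressure and the self-energy each have one
diagram of second order. With the self-energy taken at zero frequency and
momentum, they read
\begin{align}
\label{P2}
P_2&=2\delta^2\int_0^1\dd\tau\int\dd^dx\,
G^2(\mathbf{x},\tau)\,G^2(\mathbf{x},\bar\tau),\\
\Sigma_2&=-8\delta^2\int_0^1\dd\tau\int\dd^dx\,
G^2(\mathbf{x},\tau)\,G(\mathbf{x},\bar\tau).
\end{align}
At the transition, the chemical potential has to compensate $\Sigma_2$. With
$H=z\partial_zG$, the compressibility of the ideal gas is $H(0,1)$. The
combination entering the critical density is therefore
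\begin{equation}
\label{Ddef}
D\delta^2=\bigl[z\partial_zP_2+H(0,1)\,\Sigma_2\bigr]_{z=1}.
\end{equation}

At $z=1$, zeta function regularization assigns the value $\zeta(\nu-1)$ to the
divergent sum $H(0,1)$. However, Eq.~(\ref{Ddef}) involves only the difference
\begin{equation}
\bar H(\mathbf{x},\tau)=H(\mathbf{x},\tau)-H(0,1)
=\sum_{w=0}^\infty\bigl[(w+\tau)\,p_{w+\tau}(\mathbf{x})-(w+1)^{1-\nu}\bigr],
\end{equation}
which converges. Using the symmetry $\tau\leftrightarrow\bar\tau$ of
Eq.~(\ref{P2}), we have
\begin{equation}
\label{Dint}
D=8\int\dd^dx\,I(\mathbf{x}),\qquad
I(\mathbf{x})=\int_0^1\dd\tau\,G^2(\mathbf{x},\tau)\,G(\mathbf{x},\bar\tau)\,
\bar H(\mathbf{x},\bar\tau).
\end{equation}

\subsection{Infrared Poles}

Averaging over $\tau$ turns the winding sums into integrals:
\begin{align}
\int_0^1\dd\tau\,G&=\int_0^\infty\dd t\,p_t(\mathbf{x})=A\,x^{\sigma-d},\\
\label{Havg}
\int_0^1\dd\tau\,\bar H&=\int_0^\infty\dd t\,t\,[p_t(\mathbf{x})-p_t(0)]
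-\zeta(\nu-1)=-B\,x^{2\sigma-d}-\zeta(\nu-1).
\end{align}
In the second line we used
$\sum_{w\leq N}w^{1-\nu}-\int_0^N\dd t\,t^{1-\nu}\to\zeta(\nu-1)$. The powers of
$x=|\mathbf{x}|$ follow from scaling. The constants $A$ and $B$ are positive
because $0<p_t(\mathbf{x})<p_t(0)$. For $\sigma=2$,
\begin{equation}
A=\pi^{1-\nu}\,\Gamma(\nu-1),\qquad B=-\pi^{2-\nu}\,\Gamma(\nu-2).
\end{equation}

The deviations of $G$ and $\bar H$ from these averages are bounded by the
total variations of $p_t(\mathbf{x})$ and $tp_t(\mathbf{x})$ as functions of
$t$. Both $p_t$ and $t\partial_tp_t$ are bounded by a constant times
$\min(t^{-\nu},tx^{-d-\sigma})$. For $p_t$ this is the standard estimate
\cite{BG}. For the derivative it follows from scaling and
$\nabla p_t^{(d)}=-2\pi\mathbf{x}\,p_t^{(d+2)}$. The deviations are thus
$\mathcal{O}(x^{-d})$ and $\mathcal{O}(x^{\sigma-d})$, respectively. Terms
linear in them drop out of the $\tau$ integral, which leaves
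\begin{equation}
\label{tail}
I(\mathbf{x})=-A^3x^{3\sigma-3d}\bigl[Bx^{2\sigma-d}+\zeta(\nu-1)\bigr]
+\mathcal{O}(x^{3\sigma-4d}),\qquad x\to\infty.
\end{equation}

The remainder is integrable for all $\nu>1$. Hence $D$ converges at large
distances for $\nu>5/3$. For smaller $\nu$ it is defined by analytic
continuation, in which the two explicit terms integrated over $x>1$ contribute
\begin{equation}
\label{IRpoles}
-8\,\Omega_dA^3\left[\frac{B}{3d-5\sigma}+\frac{\zeta(\nu-1)}{2d-3\sigma}\right].
\end{equation}
There are consequently just two infrared poles, at $\nu=3/2$ and $\nu=5/3$.
Near the latter,
\begin{equation}
\label{IR}
D\simeq-\frac{\Lambda}{\nu-5/3},\qquad
\Lambda=\frac{8\,\Omega_dA^3B}{3\sigma}>0,
\end{equation}
with $\Lambda=12\,\Gamma^3(\frac23)$ for $\sigma=2$.

\subsection{Ultraviolet Pole}

Short-distance singularities come from the $w=0$ terms. Since
$\int\dd^dx\,p_\tau=1$, a single such factor is harmless, while two of them give
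$\int\dd^dx\,p_\tau^2=(2\tau)^{-\nu}$. Two occur at either end of the $\tau$
interval.

For $\bar\tau\to0$, the integrand of Eq.~(\ref{Dint}) behaves as
$\zeta^2(\nu)\,\bar\tau p_{\bar\tau}^2$. For $\tau\to0$, it behaves as
$\zeta(\nu)\,p_\tau^2\,\bar H(\mathbf{x},\bar\tau)$, where
\begin{equation}
\bar H(\mathbf{x},\bar\tau)=(\nu-1)\,\zeta(\nu)\,\tau+\mathcal{O}(x^2,\tau^2).
\end{equation}
As $x\sim\tau^{1/\sigma}$, the $x^2$ term competes only if $\sigma=2$. It then
equals $-\pi x^2\zeta(\nu)$, and $\pi x^2$ has the mean value $\nu\tau/2$ in
the weight $p_\tau^2$. The two ends together contribute
\begin{equation}
8\,\zeta^2(\nu)\left[1+(\nu-1)-\tfrac12\nu\,\delta_{\sigma,2}\right]
\int_0\dd\tau\,\tau\,(2\tau)^{-\nu}
\end{equation}
to $D$, where $\delta_{\sigma,2}$ is a Kronecker symbol. This converges for
$\nu<2$, so Eq.~(\ref{Dint}) needs no ultraviolet subtraction. Large distances
give no singularity at $\nu=2$, because the poles of the two terms in
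Eq.~(\ref{Havg}) cancel there. It follows that
\begin{equation}
\label{UV}
D\simeq\frac{\zeta^2(2)}{2-\nu}\times
\begin{cases}2,&\sigma=2,\\ 4,&\sigma<2,\end{cases}
\qquad\nu\to2.
\end{equation}

In summary, $D$ is an absolutely convergent integral for $5/3<\nu<2$. It is
continuous on this interval and runs from $-\infty$ to $+\infty$.

\subsection{Winding Series}

For $\sigma=2$, the momentum integrals can be carried out. Performing the
$\tau$ integral in Eq.~(\ref{P2}) first gives the familiar form \cite{HYL,AT}
\begin{equation}
\label{P2k}
P_2=4\delta^2\;\mathrm{P}\!\!\int_{\mathbf{k}_1,\mathbf{k}_2,\mathbf{k}_3}
\frac{n_1n_2\,(1+2n_3)}{\epsilon_3+\epsilon_4-\epsilon_1-\epsilon_2}.
\end{equation}
Here $\mathbf{k}_4=\mathbf{k}_1+\mathbf{k}_2-\mathbf{k}_3$, P denotes the
principal value, and $n_i=\sum_{r\geq1}z^r\ee^{-r\epsilon_i}$.

The self-energy at zero momentum is minus the variation of the pressure with
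respect to the occupation of that mode. It is obtained by replacing each $n_i$
in turn by
\begin{equation}
\label{replace}
(2\pi)^d\delta^d(\mathbf{k})=\lim_{r\to\infty}r^\nu\ee^{-r\epsilon(k)}.
\end{equation}
For $z<1$ this yields the self-energy on shell rather than at zero frequency.
By scaling, the two differ by $\mathcal{O}(\alpha^{2\nu-3})$, while
$H(0,1)=\mathcal{O}(\alpha^{\nu-2})$. The difference therefore disappears from
Eq.~(\ref{Ddef}) as $z\to1$, provided $\nu>5/3$.

The term with two distribution functions has the form
$-\int n_1n_2\,\mathcal{T}(\kappa)$. Here
$\kappa=|\mathbf{k}_1-\mathbf{k}_2|/2$, and $\mathcal{T}$ is the real part of
the on-shell $T$ matrix, which we keep general for later use. For winding
numbers $r$ and $s$, the relative momentum has a Gaussian distribution. The
pressure becomes $\sum_{r,s}z^{r+s}(rs)^{-\nu}F(1/r+1/s)$, with
\begin{equation}
\label{F}
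F(y)=-\frac{1}{\Gamma(\nu)}\int_0^\infty\dd\xi\,\xi^{\nu-1}\ee^{-\xi}\,
\mathcal{T}\bigl(\sqrt{\pi y\xi}\bigr).
\end{equation}
By Eqs.~(\ref{Ddef}) and (\ref{replace}), its contribution to $\nc$ is
\begin{equation}
\label{pair}
\sum_{r,s=1}^\infty\frac{1}{(rs)^\nu}
\left[(r+s)\,F\!\left(\frac1r+\frac1s\right)-r\,F\!\left(\frac1s\right)
-s\,F\!\left(\frac1r\right)\right].
\end{equation}
A constant $\mathcal{T}$ drops out, which is the cancellation of
Ref.~\cite{Schakel}. At second order,
\begin{equation}
\mathcal{T}-U=-U^2\,\mathrm{P}\!\!\int\frac{\dd^dq}{(2\pi)^d}
\left[\frac{m}{q^2-\kappa^2}-\frac{m}{q^2}\right]
=\frac{mU^2}{(4\pi)^\nu}\,\Gamma(1-\nu)\cos(\pi\nu)\,\kappa^{2\nu-2}.
\end{equation}
The corresponding part of $F$ is
$2\sqrt\pi\,\delta^2y^{\nu-1}\,\Gamma(1-\nu)/\Gamma(\frac32-\nu)$.

In the term with three distribution functions, let $r,s,t$ be the winding
numbers, $W=r+s+t$, and $C=rs/W$. Rescale the momenta so that $\epsilon=k^2$,
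and put $\mathbf{q}_i=\mathbf{k}_i-\mathbf{k}_3$. The denominator in
Eq.~(\ref{P2k}) is then $2\mathbf{q}_1\cdot\mathbf{q}_2$, and we write
\begin{equation}
\mathrm{P}\,\frac{1}{\mathbf{q}_1\cdot\mathbf{q}_2}
=\mathrm{Im}\int_0^\infty\dd\xi\,\ee^{\ii\xi\,\mathbf{q}_1\cdot\mathbf{q}_2}.
\end{equation}
The three Gaussian integrals give $W^{-\nu}[C(C+t)-\eta^2]^{-\nu}$, with
$\eta=C+\ii\xi/2$. The $\eta$ contour can be deformed to run from $C$ to $0$
and then up the imaginary axis. The integrand is real on that axis, so only
the first segment contributes to the imaginary part. The pressure becomes
$8\delta^2\sum z^Wj(r,s,t)$, where
\begin{equation}
\label{j}
j=W^{-\nu}\int_0^C\frac{\dd\eta}{[C(C+t)-\eta^2]^\nu}
=\frac{(rs)^{1-\nu}}{t^\nu\,W}\,f\!\left(\frac{rs}{tW}\right),
\qquad
f(q)=\int_0^1\frac{\dd u}{[1+q(1-u^2)]^\nu}.
\end{equation}
For $d=3$ one has $f=1/(1+q)$ and $j=1/[\sqrt{rst}\,(r+t)(s+t)]$, which is the
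summand of Huang, Yang, and Luttinger \cite{HYL}.

The limits required by Eq.~(\ref{replace}) are
$r^\nu j\to s^{1-\nu}t^{-\nu}f(s/t)$, the same with $r$ and $s$ interchanged,
and $t^\nu j\to0$. Collecting terms, we obtain $D=D_2+D_3$ with
\begin{subequations}
\label{series}
\begin{align}
\label{D2}
D_2&=\frac{2\sqrt\pi\,\Gamma(1-\nu)}{\Gamma(\frac32-\nu)}
\sum_{r,s=1}^\infty\frac{(r+s)^\nu-r^\nu-s^\nu}{(rs)^{2\nu-1}},\\
\label{D3}
D_3&=8\sum_{r,s,t=1}^\infty\frac{K(r/t,s/t)}{(rs)^{\nu-1}\,t^\nu},
\qquad K(x,y)=f\!\left(\frac{xy}{1+x+y}\right)-f(x)-f(y).
\end{align}
\end{subequations}

Both series converge absolutely for $\nu>5/3$. The summand in
Eq.~(\ref{D2}) is $\mathcal{O}(r^{-\nu}s^{2-2\nu})$ for $r\geq s$. For
Eq.~(\ref{D3}), note that $f(q)=\mathcal{O}[1/(1+q)]$ and $|qf'|\leq\nu f$. If
$x\geq\max(1,y)$, the argument $q=xy/(1+x+y)$ satisfies
$y/q=1+(1+y)/x\leq3$. Both $f(q)-f(y)$ and $f(x)$ are then $\mathcal{O}(1/x)$,
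so that $K=\mathcal{O}[1/(1+x+y)]$. The summand is thus bounded by a constant
times $(rst)^{1-\nu}/W\leq(rst)^{2/3-\nu}$. This bound also justifies the limit
$z\to1$, and it shows that $D_3$ is finite at $\nu=2$. The pole of $D_2$ at
that point reproduces Eq.~(\ref{UV}).

\subsection{Zeta Function Expansion}
\label{sec:zeta}

The series (\ref{series}) converge slowly. Numerical values are more easily
obtained from the Euler-Maclaurin formula
\begin{equation}
\label{EM}
\sum_{r=1}^\infty r^{1-\nu}h(r/t)\sim
t^{2-\nu}\int_0^\infty\dd x\,x^{1-\nu}h(x)+\sum_{k\geq0}\zeta_k\,h_k\,t^{-k},
\end{equation}
where $\zeta_k=\zeta(\nu-1-k)$ and the $h_k$ are the Taylor coefficients of
$h$. Write $K=\sum_kK_k(y)\,x^k=\sum_{k,l}K_{kl}\,x^ky^l$. Then $K_0=-f(y)$,
and for $k\geq1$
\begin{equation}
K_k(y)=(-1)^k\left[\sum_{i=1}^k\binom{k-1}{i-1}\frac{f_i\,y^i}{(1+y)^k}-f_k\right],
\qquad f_i=\frac{(\nu)_i}{(3/2)_i},
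\end{equation}
with $(\cdot)_i$ the rising factorial. Applying Eq.~(\ref{EM}) to $r$ and $s$
and summing over $t$ gives
\begin{equation}
\label{zseries}
\frac{D_3}{8}\sim M\zeta(3\nu-4)+2\sum_k\zeta_kM_k\,\zeta(2\nu-2+k)
+\sum_{k,l}\zeta_k\zeta_lK_{kl}\,\zeta(\nu+k+l).
\end{equation}
The moments $M_k=\int_0^\infty\dd y\,y^{1-\nu}K_k(y)$ are Beta integrals. For
example, $M_0=4^{\nu-2}\pi/[(\nu-1)\sin\pi\nu]$.

For $M=\int\dd x\,\dd y\,(xy)^{1-\nu}K$, we insert the Mellin representation of
$f$. The subtractions in $K$ give scaleless integrals, and
\begin{align}
M&=-\frac{\sqrt\pi}{2\Gamma(\nu)}\int\frac{\dd\xi}{2\pi\ii}\,
\frac{\Gamma(1+\xi)\,\Gamma(2\nu-4+\xi)\,\Gamma(\nu-\xi)\,\Gamma^2(2-\nu-\xi)}
{\Gamma(\frac32-\xi)}\nonumber\\
&=\frac{2^{\nu-3}\,\Gamma(\frac{\nu+1}{2})\,\Gamma^2(\frac{3-\nu}{2})\,
\Gamma(\frac{3\nu}{2}-2)}{(\nu-1)(\nu-2)\,\Gamma(\nu-\frac12)\,\sin(\pi\nu/2)}.
\end{align}
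The contour separates the left and right sequences of poles. Each of the two
left sequences gives a ${}_3F_2$ series at unit argument, which is summed by
Watson's theorem \cite{Bailey}. At $\nu=5/3$ the duplication formula gives
$M=-\frac92\Gamma^3(\frac23)$. The pole of $\zeta(3\nu-4)$ then reproduces
Eq.~(\ref{IR}), which was derived independently in position space.

The double sum in Eq.~(\ref{D2}) has the analogous expansion
\begin{equation}
\frac{\Gamma(2-2\nu)\Gamma(\nu-2)}{\Gamma(-\nu)}\,\zeta(3\nu-3)
-\zeta(\nu-1)\zeta(2\nu-1)
+\sum_{k\geq1}\binom{\nu}{k}\zeta(2\nu-1-k)\,\zeta(\nu-1+k).
\end{equation}
These expansions are asymptotic. Near $\nu=2$, the smallest terms in
Eq.~(\ref{zseries}) are about $10^{-2}$. Truncating there, we find
\begin{equation}
\label{numbers}
(D_2,D_3)\approx(45.1,\,-50.3)\ \text{ at } d=3.75,\qquad
(D_2,D_3)\approx(56.2,\,-41.0)\ \text{ at } d=3.8.
\end{equation}

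\section{Condensation Temperature of Dilute Bose Gas}

\subsection{Effective Theory}
\label{sec:eff}

To relate $D$ to the critical density, we carry out the matching of
Refs.~\cite{Schakel,AMT} at generic $1<\nu<2$. Integrating out the dynamic
modes leaves an action for the static field $\Phi$,
\begin{equation}
\label{Seff}
S_\mathrm{eff}=\int\dd^dx\left[c_0+\Phi^*\epsilon(-\ii\nabla)\Phi
+c_2|\Phi|^2+c_4|\Phi|^4+\cdots\right].
\end{equation}
The coefficients are given by the diagrams of the full theory, expanded in the
chemical potential and analytically regularized. The diagrams of the static
theory, which would have to be subtracted, are then scaleless and vanish.

Hartree insertions are summed by replacing $\alpha$ with
$\bar\alpha=\alpha+4\delta\,[\zeta(\nu)-\zeta(\nu-1)\bar\alpha+\cdots]$. This
gives $c_2=\bar\alpha+\Sigma_2+\cdots$ and
\begin{equation}
\frac{\partial c_0}{\partial\alpha}
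=\zeta(\nu)-\zeta(\nu-1)\,\bar\alpha+z\partial_zP_2+\cdots.
\end{equation}
Eliminating $\bar\alpha$ in favor of $c_2$ produces the combination
(\ref{Ddef}):
\begin{subequations}
\label{cs}
\begin{align}
\frac{\partial c_0}{\partial\alpha}&=\zeta(\nu)-\zeta(\nu-1)\,c_2+D\delta^2
+\mathcal{O}(\delta^3,\delta^2c_2,c_2^2),\\
\frac{\partial c_2}{\partial\alpha}&=1-4\zeta(\nu-1)\,\delta
+\mathcal{O}(\delta^2,\delta c_2),\\
c_4&=\delta\left[1-2\left(4+\frac{1}{\nu-1}\right)\zeta(\nu-1)\,\delta
+\mathcal{O}(\delta^2,\delta c_2)\right].
\end{align}
\end{subequations}
The last line contains the particle-hole bubble $\zeta(\nu-1)$, with weight
four, and the particle-particle bubble $\zeta(\nu-1)/(\nu-1)$ \cite{AMT}. Both
depend on the spectrum only through the density of states
$\epsilon^{\nu-1}/\Gamma(\nu)$.

At the critical point, $c_4$ is the only scale of the static theory. The
momentum dimensions of $c_2$, $c_4$, and $|\Phi|^2$ are $\sigma$, $2\sigma-d$,
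and $d-\sigma$, so that
\begin{equation}
\label{static}
c_2=R\,c_4^{\,p+1},\qquad
\langle|\Phi|^2\rangle=S\,c_4^{\,p},\qquad p=\frac{\nu-1}{2-\nu}.
\end{equation}
The pure numbers $R$ and $S$ are nonperturbative. Inserting Eqs.~(\ref{cs})
and (\ref{static}) in
$n=\partial_\alpha c_0+\langle|\Phi|^2\rangle\,\partial_\alpha c_2+\cdots$, we
arrive at
\begin{equation}
\label{main}
\nc\lambda^d=\zeta(\nu)+S\delta^p
-\zeta(\nu-1)\left[R+\frac{4\nu+2}{2-\nu}\,S\right]\delta^{p+1}+D\delta^2
+\mathcal{O}\bigl(\delta^{p+2},\delta^3,\delta^{\nu/(\nu-1)}\bigr).
\end{equation}

The error estimate follows by power counting, the static momentum scale being
given by $k^\sigma\sim\delta^{p+1}$. The induced operator
$\delta^2|\nabla\Phi|^2$ changes $\langle|\Phi|^2\rangle$ by a relative amount
of at most $\delta^2$. The operators $\delta^3|\Phi|^6$ and
$\delta^2|\Phi|^2|\nabla\Phi|^2$ are smaller than $c_4|\Phi|^4$ by at least a
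factor $\delta^{p+2}$, as are the nonlocal quartic terms induced for
$\sigma<2$. The omitted term $\langle|\Phi|^4\rangle\,\partial_\alpha c_4$ is of
order $\delta^{2p+2}$. Finally, a potential with microscopic energy scale $E_0$
changes $\mathcal{T}$ by a relative amount $T/E_0$. For a fixed potential
$\delta\sim(T/E_0)^{\nu-1}$, which gives the last error term. All three error
terms are small compared to $\delta^2$.

\subsection{Sign of the Shift}
\label{sec:sign}

Where two exponents in Eq.~(\ref{main}) coincide, the poles of the
coefficients cancel and leave a logarithm. This mechanism is known from
massless $\phi^4$ theory \cite{Symanzik}, and three dimensions provide a test
of it. There Eq.~(\ref{IRpoles}) gives
$D\simeq-8\pi\zeta(\frac12)/(\nu-\frac32)$, while
$p+1\simeq2+4(\nu-\frac32)$. The $\delta^{p+1}$ and $\delta^2$ terms combine
into $32\pi\zeta(\frac12)\,\delta^2\ln\delta$. The corresponding term in
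$\Delta\Tc/T_0$ is
\begin{equation}
-\frac{64\pi\,\zeta(\frac12)}{3\,\zeta^{5/3}(\frac32)}\,
a^2n^{2/3}\ln(an^{1/3}),
\end{equation}
in agreement with Ref.~\cite{AMT}.

Near $\nu=5/3$ one has $p\simeq2+9(\nu-\frac53)$, and it is the leading static
term that cancels the pole (\ref{IR}). The sum $S\delta^p+D\delta^2$ tends to
$9\Lambda\delta^2\ln\delta+\mathcal{O}(\delta^2)$. The same logarithm results
if the tail (\ref{tail}) is integrated from the thermal wavelength to the
static length $\delta^{-3/\sigma}$. Thus
\begin{equation}
\label{log}
\frac{\Delta\Tc}{T_0}=\frac{27\Lambda}{5\,\zeta(\frac53)}\,
\delta^2\ln\frac1\delta+\mathcal{O}(\delta^2),\qquad\nu=\frac53.
\end{equation}

For larger $\nu$ we have $p>2$, and both nonperturbative constants drop out of
the leading shift:
\begin{equation}
\label{lead}
\frac{\Delta\Tc}{T_0}=-\frac{D}{\nu\,\zeta(\nu)}\,\delta^2+o(\delta^2),
\qquad\frac53<\nu<2.
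\end{equation}
By Eqs.~(\ref{IR}) and (\ref{UV}), repulsion raises $\Tc$ near the lower end
of this interval and lowers it near the upper end, whatever the value of
$\sigma$. For $\sigma=2$, the values (\ref{numbers}) place a sign reversal at
\begin{equation}
d\approx3.76.
\end{equation}

\subsection{BEC in Four Dimensions}
\label{sec:four}

For $\sigma=2$ and $d=4$, the static scale is exponentially small in
$1/\delta$. The critical density is infrared finite order by order, since the
static propagator differs from $1/k^2$ only by logarithms. The pole of $D_2$
shows, however, that the range of the potential now enters.

For a repulsive potential of finite range, the effective range expansion in
four dimensions \cite{HL} can be written as
\begin{equation}
\label{ere}
\mathcal{T}(\kappa)=U\left[1+\tfrac14\kappa^2a^2\ln(\kappa^2b^2)+\cdots\right],
\end{equation}
which defines a length $b$. Higher partial waves start at order $\kappa^4$ for
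identical bosons. Off-shell terms can be removed by a field redefinition, at
the price of a three-body coupling of order $\delta^3$. For hard spheres,
$\mathcal{T}\propto J_1(\kappa a)/[\kappa^2Y_1(\kappa a)]$ to this order, and
expanding the Bessel functions gives $b=\frac12a\,\ee^{\gamma-3/4}$, with
$\gamma$ Euler's constant.

Inserting Eq.~(\ref{ere}) in Eq.~(\ref{F}) and dropping the constant, we find
\begin{equation}
F(y)=-\delta^2y\,(\ln y+L),\qquad L=\ln(\pi b^2/\lambda^2)+\tfrac32-\gamma.
\end{equation}
Equation~(\ref{pair}) with this $F$ replaces $D_2\delta^2$, while $D_3$ is
unchanged. Hence
\begin{equation}
\nc\lambda^4=\zeta(2)-2\delta^2\left[\zeta^2(2)\,L+X_2-4X_3\right],
\end{equation}
where
\begin{equation}
X_2=\sum_{r,s=1}^\infty\frac{1}{r^2s^2}\left[\ln\left(\frac1r+\frac1s\right)
+\frac rs\ln\left(1+\frac sr\right)\right],\qquad
X_3=\sum_{r,s,t=1}^\infty\frac{K(r/t,s/t)}{rst^2}.
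\end{equation}
The function $f$ in $K$ is now elementary,
\begin{equation}
f(q)=\frac{1}{2(1+q)}
\left[1+\frac{\operatorname{arsinh}\sqrt q}{\sqrt{q(1+q)}}\right].
\end{equation}
With $n\lambda^4=\zeta(2)$ at lowest order, Eq.~(\ref{convert}) gives
\begin{equation}
\label{four}
\frac{\Delta\Tc}{T_0}=\frac{\pi^2}{2}\,na^4
\left[\ln(6nb^4)+3-2\gamma+\chi\right],\qquad
\chi=\frac{2(X_2-4X_3)}{\zeta^2(2)}.
\end{equation}
The corrections are of order $(na^4)^{3/2}$, up to logarithms.

The constants can be evaluated as in Sec.~\ref{sec:zeta}. With
$\ell=\ln t+\gamma$, the limit $\nu\to2$ of the expansion found there is
\begin{equation}
X_3\sim\sum_{t=1}^\infty\frac{1}{t^2}\left[\frac{\pi^2}{6}-1-(\ell+1-2\ln2)^2
-\frac{4\ell}{3t}+\frac{12\ell-13}{45t^2}+\frac{1}{9t^3}+\cdots\right].
\end{equation}
Successive powers of $1/t$ contribute $-1.346$, $-1.189$, $-0.128$, $0.115$,
$-0.039$, $-0.011$, and $0.02$, so that $X_3\approx-2.59$. In the same way
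$X_2\approx2.594$, and $\chi\approx9.6$. For hard spheres,
\begin{equation}
\label{hs4}
\frac{\Delta\Tc}{T_0}=\frac{\pi^2}{2}\,na^4
\left[\ln\left(\tfrac38na^4\right)+2\gamma+\chi\right]
\approx\frac{\pi^2}{2}\,na^4\left[\ln(na^4)+9.7\right].
\end{equation}
The shift is negative in the dilute limit. The constant is large, however, and
the logarithm outweighs it only for $na^4\lesssim6\times10^{-5}$.

\subsection{BEC above Four Dimensions}
\label{sec:above}

For $d>4$, the analytic term in $\mathcal{T}=U(1-\rho\kappa^2+\cdots)$ exceeds
the term $\kappa^{d-2}$. Its effect, of order $(a/\lambda)^d$, is then larger
than $\delta^2\sim(a/\lambda)^{2d-4}$. Equation~(\ref{F}) gives
$F=\pi\nu U\rho\,y$, and Eq.~(\ref{pair}) sums to $2\pi\nu U\rho\,\zeta^2(\nu)$.
Thus $\Delta\Tc/T_0=-mnU\rho$.

To find $\rho$, let $V\geq0$ be a radial potential of finite range. Let
$\psi_0$ be the zero-energy solution for $h=-\nabla^2/m+V$ that tends to one at
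infinity. Expand $V-V(h-\kappa^2/m)^{-1}V$ between free s-waves
$1-\kappa^2x^2/2d+\cdots$, and use $h^{-1}V=1-\psi_0$. The result is
\begin{equation}
\label{above}
\frac{\Delta\Tc}{T_0}=-n\int\dd^dx
\left[\frac{m}{d}\,x^2\,V\psi_0+(1-\psi_0)^2\right].
\end{equation}
Since $0\leq\psi_0\leq1$, every such potential lowers $\Tc$. In the Born
approximation, the first term is the Hartree-Fock effective mass correction
\cite{Yukalov}. For hard spheres, $1-\psi_0=\min[1,(a/x)^{d-2}]$, and
$V\psi_0$ is a surface layer of total weight $U$. This gives
\begin{equation}
\label{hsd}
\frac{\Delta\Tc}{T_0}=-\frac{(d-2)^2}{d(d-4)}\,\Omega_d\,na^d.
\end{equation}
When continued to $d\to4$, the pole of this expression cancels that of
Eq.~(\ref{lead}). The finite remainder reproduces Eq.~(\ref{hs4}), including
the constant.

\subsection{Long-Range Hopping}
\label{sec:lr}

Consider lattice bosons with hopping amplitude $J/|\mathbf{x}|^{d+\sigma}$,
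$\sigma<2$, and on-site repulsion $U_0$. The lattice spacing is set to one, and
$T_0$ refers to the ideal gas on the same lattice. With $\langle\cdots\rangle$
the average over $\mathbf{q}$ in the Brillouin zone, the two-body ladder sums
to
\begin{equation}
\label{ladder}
\left[\frac{1}{U_0}+\left\langle\frac{1}
{\epsilon(\mathbf{P}/2+\mathbf{q})+\epsilon(\mathbf{P}/2-\mathbf{q})-E}
\right\rangle\right]^{-1}
\end{equation}
at total momentum $\mathbf{P}$ and energy $E$. In particular,
$1/U=1/U_0+\frac12\langle\epsilon^{-1}\rangle$. At low filling $n$, the
parameter $\delta$ is small even for hard-core bosons, and the thermal modes
see the spectrum $|\mathbf{k}|^\sigma$.

Equations~(\ref{log}) and (\ref{lead}) therefore apply, with $D$ given by
Eq.~(\ref{Dint}). The shift changes sign as $\sigma$ is varied through each of
the intervals
\begin{equation}
\tfrac12<\sigma<\tfrac35\quad(d=1),\qquad
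1<\sigma<\tfrac65\quad(d=2),\qquad
\tfrac32<\sigma<\tfrac95\quad(d=3).
\end{equation}

For $\sigma<d/2$, expanding Eq.~(\ref{ladder}) on shell gives
$\mathcal{T}=U-\frac14U^2\langle\epsilon^{-2}\rangle(\epsilon_1+\epsilon_2)$.
The omitted terms, of order $P^2$, $P^{d-\sigma}$, and $E^{\nu-1}$, are smaller
at thermal momenta. The self-energy $2\int n_2\mathcal{T}$ multiplies the
spectrum, and with it $\Tc$, by a constant factor:
\begin{equation}
\label{lr}
\frac{\Delta\Tc}{T_0}=-\tfrac12\,nU^2\langle\epsilon^{-2}\rangle.
\end{equation}
For hard-core bosons this equals
$-2n\langle\epsilon^{-2}\rangle/\langle\epsilon^{-1}\rangle^2$.

Dipolar hopping on the square lattice, with $d=2$ and
$\epsilon\simeq2\pi Jk$, is the marginal case $\nu=2$. Its hard-core limit is
the dipolar XY model \cite{Peter}, which has been realized with Rydberg atoms
\cite{Chen}. The average $\langle\epsilon^{-2}\rangle$ now diverges
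logarithmically. It is cut off at $\epsilon\sim T\propto J\sqrt n$, which gives
$\ln(1/n)/(16\pi^3J^2)$. Hence
\begin{equation}
\label{dip}
\frac{\Delta\Tc}{T_0}=-\frac{U^2}{32\pi^3J^2}\,n\ln\frac1n+\mathcal{O}(n),
\end{equation}
with $U=2/\langle\epsilon^{-1}\rangle$ for hard-core bosons. The same
coefficient follows from the pole (\ref{UV}) on replacing $1/(2-\nu)$ by
$\ln(J/T)$.

\subsection{Discussion}
\label{sec:disc}

The two poles of $D$ represent competing effects. Scattering among
long-wavelength thermal particles stiffens the spectrum and raises $\Tc$. The
decrease of the two-body repulsion with energy softens the spectrum and lowers
$\Tc$. The second effect is contained in $D_2$. It cannot be seen at this order
in three dimensions, where the factor $1/\Gamma(\frac32-\nu)$ in
Eq.~(\ref{D2}) vanishes.

The step from $D$ to $\Tc$ rests on effective field theory matching and power
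counting, as do the results of Refs.~\cite{Schakel,AMT}. It is not a
constructive proof. The mathematically rigorous results on the shift that we
know of are upper bounds of order $(an^{1/3})^{1/2}$ in $d=3$ \cite{rig}.

Within this framework, the coefficients in Eqs.~(\ref{log}), (\ref{lead}),
(\ref{four}), (\ref{above}), (\ref{lr}), and (\ref{dip}) are exact. The
existence of the sign reversal follows from the two residues alone. The decimal
values, including $d\approx3.76$, come from truncated asymptotic series and
carry no rigorous error bounds, and we have not proved that $D$ has only one
zero. For $\nu<5/3$, the leading shift still requires the static constant $S$,
which is not calculated here. For $d=3$ and $\sigma=2$ in particular,
Eq.~(\ref{main}) is of the same order as the result of Ref.~\cite{AMT}.

\section{Conclusions}

The cancellation among the dynamic modes is confined to first order. At second
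order they change the critical density by $D\delta^2/\lambda^d$, with $D$ given
by the integral (\ref{Dint}) and, for a quadratic spectrum, by the series
(\ref{series}). Together with the low-energy two-body $T$ matrix, this fixes
the leading shift of the condensation temperature for all $d/\sigma\geq5/3$
without nonperturbative input. Repulsion raises $\Tc$ at $d/\sigma=5/3$ and
lowers it in the dilute limit for $d/\sigma\geq2$. The predictions for
long-range hopping concern models without a sign problem and can be tested by
quantum Monte Carlo methods.

\end{document}
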